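\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Rate Region of Two-Sensor Networked LQG Control to Within a Logarithmic Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the rates at which two separate sensors can support a prescribed cost in linear quadratic Gaussian (LQG) control. The gap between the bounds depends only on the number of control inputs and on the logarithm of the rate. The plant may be unstable, time varying and partially observed, the sensors are arbitrary, and coding has zero delay. The approximating region is a pentagon given in closed form. Its individual-rate constraints agree with the known directed information bounds. Its sum-rate constraint has an additional term, formed from the harmonic mean of the two sensors' current error covariances for the entire past and future control target. The converse allows feedback to the encoders, whereas the codes are deterministic, have fixed length and use no feedback. We also treat infinite-horizon time-invariant systems, and show that for $k$ sensors the weighted-sum directed information bound is tight to within a factor $k$, which cannot be improved.
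\end{abstract}

\section{Introduction}

This paper concerns an LQG plant observed by several sensors, each of which sends one binary word per time step to a common controller. The sensors do not communicate with each other. We ask for the rate region, that is, the set of bit rates at which a given quadratic cost can be met. Section~\ref{sec:problem} gives the model.

With one encoder the answer is known up to a small gap. Directed information bounds the rate from below, and Tanaka et al.~\cite{TEM} compute the bound by semidefinite programming. Silva et al.~\cite{SDO}, Tanaka et al.~\cite{TJOSS} and Kostina and Hassibi~\cite{KH} approach it with entropy-coded quantizers. Atay et al.~\cite{ACK} extend the comparison to nonlinear plants. For a controller with side information, lower bounds are studied by Sabag et al.~\cite{STKH}, Lev and Khina~\cite{LK}, and Li and Kim~\cite{LiKim}.

With several encoders much less is known. Matveev and Savkin~\cite{MS} treat stabilization without a cost target. Kostina and Hassibi~\cite{KHceo} study the sum rate for tracking many copies of a scalar source through independent sensor noises. Jung et al.~\cite{Jung} optimize a particular quantization scheme with feedback. The closest work is that of Li, Tanaka and Kim~\cite{LTK}. They bound the total rate of every subset of encoders by a causally conditioned directed information, and show that linear policies minimize a weighted sum of these bounds when the sensors jointly observe the state. They give no coding scheme, and note that the bounds may be loose.

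Without dynamics the question becomes two-terminal Gaussian source coding. Exact solutions are known for two scalar sources~\cite{WTV} and for one helper~\cite{RW}. For a linear function of two scalar sources, lattice codes can beat random binning~\cite{KP}, and bounded-gap results are due to Wagner~\cite{Wagner} and to Maddah-Ali and Tse~\cite{MT}. Over finite fields, two-user linear computation is solved by separating individually observed coordinates from sums; see the account in~\cite{Sun}. The control problem does not reduce to a static one. Section~\ref{sec:examples} shows that removing the delay constraint, or ignoring future time steps, changes the answer by an unbounded amount.

The contributions are as follows, where $m$ is the number of control inputs.
\begin{itemize}
\item Theorem~\ref{thm:converse} gives a closed-form outer bound for any two sensors. Its sum-rate constraint can exceed every directed information bound of~\cite{LTK} by an unbounded amount.
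\item Theorem~\ref{thm:ach} shows that zero-delay codes achieve this bound to within $O(m\log(2+R/m))$ bits per step, where $R$ is the minimum sum rate. The gap does not otherwise depend on the plant, the sensors, the cost or the horizon.
\item Theorem~\ref{thm:di} and its corollaries measure what directed information misses. Up to additive gaps, the worst-case loss is a factor $3/2$ for the two-sensor sum rate, and a factor $k$ for the weighted-sum bound with $k$ sensors.
\item Theorem~\ref{thm:ti} gives the two-sensor region for time-invariant systems over an infinite horizon.
\end{itemize}

Several tools are borrowed. Comparison with an additive-noise test channel follows Zamir~\cite{Zamir}. Conditioning on a variable that makes the encoders independent follows Wagner and Anantharam~\cite{WA}, and the sum and difference of two Gaussian copies is familiar from Geng and Nair~\cite{GN}. Combining individual descriptions with a common linear hash goes back to K\"orner and Marton~\cite{KM} and Ahlswede and Han~\cite{AH}. Our hash is a tree code in the spirit of~\cite{Schulman,SM,SH}. The new ingredients are a conditioning variable that grows with time and separates the encoders at every step, the causal splitting of the target that matches it, and a hash whose redundancy depends only on the rate.

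\textbf{Notations.} Logarithms are binary, $|\cdot|$ is the Euclidean norm, $[t]=\{1,\dots,t\}$ and $x_{[t]}=(x_1,\dots,x_t)$. Superscripts index sensors, and an omitted index means the whole collection. Causally conditioned directed information is
$I(x\to u\Vert y)=\sum_{t=1}^T I(x_{[t]};u_t|u_{[t-1]},y_{[t]})$.
Let $\Gamma\succ0$ be divided into $m\times m$ blocks. Its \emph{pivot} $\piv_t\Gamma$ is the conditional covariance of block $t$ given blocks $1,\dots,t-1$ under $\mathcal N(0,\Gamma)$. The pivot is monotone in $\Gamma$. It equals $F\Gamma F^\T$ for the \emph{prediction-error matrix} $F=[\,*\;\;I\;\;0\,]$, whose identity block is in position $t$.

\textbf{Organization.} Section~\ref{sec:problem} states the problem. Section~\ref{sec:main} presents the finite-horizon results and Section~\ref{sec:ti} the infinite-horizon result. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:proofs} the longer proofs.

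\section{Problem Formulation}\label{sec:problem}

We use the model of~\cite{LTK}. For $t\in[T]$ and $i\in[k]$,
\[
x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad y^i_t=C^i_tx_t+v^i_t,\qquad u_t\in\mathbb R^m .
\]
The vectors $x_1$, $w_t$ and $v_t=(v^1_t,\dots,v^k_t)$ are independent, Gaussian and centered. Their covariances may be singular, and the sensor noises may be correlated with one another. Encoder $i$ maps $(y^i_{[t]},a^i_{[t-1]})$ to a word $a^i_t$ of a binary prefix code. The controller maps $(a_{[t]},u_{[t-1]})$ to $u_t$. These maps may use private randomness.

\begin{defn}[Rate Region]
Let $l$ denote word length and let $Q_t,M_t\succ0$. The region $\cR(d)$ consists of the tuples $(R_1,\dots,R_k)$ for which some code satisfies
\[
\frac1T\sum_{t=1}^T\E\,l(a^i_t)\le R_i\quad(i\in[k]),\qquad
J\triangleq\frac1T\sum_{t=1}^T\E\big[x_{t+1}^\T Q_tx_{t+1}+u_t^\T M_tu_t\big]\le d .
\]
The larger region $\cR^{\rm fb}(d)$ is obtained when every encoder also knows all earlier words and controls, and all terminals share randomness.
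\end{defn}

We also allow $N$ independent copies of the plant to be coded jointly, with rates and cost normalized per copy. The problem of~\cite{LTK} is the case $N=1$.

The cost can be written as a tracking error. Let $x^0_t$ be the state under zero input and let $z^i_t=C^i_tx^0_t+v^i_t$. Both $x_t-x^0_t$ and $y^i_t-z^i_t$ are known linear functions of $u_{[t-1]}$. Starting from $X_T=Q_T$, set
\[
\Lambda_t=B_t^\T X_tB_t+M_t,\qquad K_t=-\Lambda_t^{-1}B_t^\T X_tA_t,\qquad
X_{t-1}=Q_{t-1}+A_t^\T X_tA_t-K_t^\T\Lambda_tK_t .
\]
Define the \emph{target} and its reproduction by
\[
\xi_t=\Lambda_t^{1/2}K_t\,\E[x^0_t|z_{[t]}],\qquad
\hat\xi_t=\Lambda_t^{1/2}\big(u_t-K_t(x_t-x^0_t)\big).
\]
The target is a causal linear function of $z$ and does not depend on the code. The map $u_{[t]}\mapsto\hat\xi_{[t]}$ is a causal linear bijection. By completion of squares, $TJ$ is a constant plus $\sum_t\E|\Lambda_t^{1/2}(u_t-K_tx_t)|^2$. Since $x^0_t-\E[x^0_t|z_{[t]}]$ is independent of $z_{[t]}$ and of the terminals' randomness,
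\begin{equation}\label{eq:track}
J=d^*+D,\qquad D=\frac1T\sum_{t=1}^TD_t,\qquad D_t=\E|\xi_t-\hat\xi_t|^2 ,
\end{equation}
where $d^*$ is the optimal cost with unlimited rates. We fix $d>d^*$ and put
\[
\sigma^2=\frac{d-d^*}{2m},\qquad c_t=\xi_t/\sigma+g_t,\qquad c=c_{[T]},
\]
where the $g_t\sim\mathcal N(0,I_m)$ are independent of each other and of everything else.

\begin{defn}[Rate Functions]
For $U\subseteq[k]$, let
\[
\Gamma^U_t=\Cov(c\,|\,z^U_{[t]}),\qquad S^U_t=\piv_t\Gamma^U_t,\qquad
\varphi_U=\frac1{2T}\sum_{t=1}^T\log\det S^U_t .
\]
The labels $0,1,2$ abbreviate $\emptyset,\{1\},\{2\}$. For $k=2$, let also
\[
\Gamma^*_t=2\big((\Gamma^1_t)^{-1}+(\Gamma^2_t)^{-1}\big)^{-1},\qquad
S^*_t=\piv_t\Gamma^*_t,\qquad \varphi_*=\frac1{2T}\sum_{t=1}^T\log\det S^*_t .
\]
\end{defn}

All these matrices are at least $I$, so each $\varphi$ is nonnegative. No optimization is needed to compute them. The matrix $\Gamma^i_t$ describes what sensor $i$ knows at time $t$ about the \emph{whole} sequence $c$, including its future. The harmonic mean satisfies~\cite{AD}
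\begin{equation}\label{eq:harm}
f^\T\Gamma^*_tf=2\min_w\big\{w^\T\Gamma^1_tw+(f-w)^\T\Gamma^2_t(f-w)\big\}.
\end{equation}

\section{Lower Bound and the Matching Achievable Region}\label{sec:main}

In the first two subsections $k=2$, and we compare the rate region with the pentagon
\[
\cP(d)=\big\{(R_1,R_2):\ R_1\ge\varphi_2,\quad R_2\ge\varphi_1,\quad R_1+R_2\ge\varphi_0+\varphi_*\big\}.
\]
By \eqref{eq:harm}, a functional of $c$ has small variance under $\Gamma^*_t$ when it splits into two functionals of $c$, each already known to one sensor. A part of the current target that does not split in this way forces the sensors to reveal something the controller will never need. The term $\varphi_*$ is the rate of this waste.

\subsection{Lower Bound}

\begin{thm}[Lower Bound]\label{thm:converse}
If $(R_1,R_2)\in\cR^{\rm fb}(d)$, then $(R_1+m,R_2+m)\in\cP(d)$.
\end{thm}

\begin{proof}
The $N$ copies form one plant with $mN$ inputs, for which each $\varphi$ is multiplied by $N$. So we may take $N=1$. Put
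\[
\Delta(D)=\frac m2\log\Big(1+\frac{D}{m\sigma^2}\Big).
\]
We prove that every code with tracking error $D$ satisfies
\begin{equation}\label{eq:conv}
R_1\ge\varphi_2-\Delta(D),\qquad R_2\ge\varphi_1-\Delta(D),\qquad
R_1+R_2\ge\varphi_0+\varphi_*-2\Delta(D).
\end{equation}
This suffices, since $\Delta(d-d^*)=\frac m2\log3<m$.

As $\Delta$ is concave, we may condition on the terminals' randomness and assume that the code is deterministic. Then $a^i_t$ is a function of $(z^i_{[t]},a_{[t-1]})$, and the prefix condition gives $\E\,l(a^i_t)\ge H(a^i_t|a_{[t-1]})$. Hence
\[
TR_1\ge\sum_tH(a_t|a_{[t-1]},z^2_{[t]})\ge I(z\to a\Vert z^2).
\]
Lemma~\ref{lem:cut} in the Appendix now gives the first bound in \eqref{eq:conv}. The second is symmetric.

For the sum rate, write
\begin{equation}\label{eq:split}
T(R_1+R_2)\ge H(a)=I(a;c)+H(a|c).
\end{equation}
We have $\E|c_t-\hat\xi_t/\sigma|^2=m+D_t/\sigma^2$. The maximum entropy bound therefore gives $I(a;c)\ge T(\varphi_0-\Delta(D))$. It remains to bound $H(a|c)$.

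Write $\xi_t/\sigma=\eta^1_t+\eta^2_t$ with $\eta^i_t$ linear in $z^i_{[t]}$. Write $g_t=g^1_t+g^2_t$ with independent summands of covariance $I/2$, and let $c^1_t=\eta^1_t+g^1_t$. Let $\tilde z$ be an independent copy of $z$, and define
\[
Z_t=\big(z^1_{[t]}+\tilde z^1_{[t]},\ z^2_{[t]}-\tilde z^2_{[t]}\big).
\]
Note that $Z_t$ contains $Z_{t-1}$. The arrays $z^\pm=(z\pm\tilde z)/\sqrt2$ are independent copies of $z$, and $z=(z^++z^-)/\sqrt2$. The variable $Z_t$ reveals what sensor 1 sees of $z^+$ and what sensor 2 sees of $z^-$. Consequently, for every vector $V$ that is linear in $(z,g^1,g^2)$,
\begin{equation}\label{eq:avg}
\Cov(V|Z_t)=\tfrac12\Cov(V|z^1_{[t]})+\tfrac12\Cov(V|z^2_{[t]}).
\end{equation}
We use \eqref{eq:avg} twice.

First take $V=(z^1_{[t]},z^2_{[t]})$. The off-diagonal block on the right vanishes, so $z^1_{[t]}$ and $z^2_{[t]}$ are independent given $Z_t$. Fixing the value of $a_{[t]}$ restricts $(z^1_{[t]},z^2_{[t]})$ to a product set, so they remain independent given $(Z_t,a_{[t]})$. Thus $\eta^1_t-\eta^2_t$ and $\eta^1_t+\eta^2_t$ have the same conditional covariance, whose expected trace is at most $D_t/\sigma^2$. Since
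\[
c^1_t=\tfrac12c_t+\tfrac12(\eta^1_t-\eta^2_t)+\tfrac12(g^1_t-g^2_t),
\]
the vector $c^1_t$ can be estimated from $(c_t,Z_t,a_{[t]})$ with mean-square error at most $(m+D_t/\sigma^2)/4$. Hence
\begin{equation}\label{eq:hup}
h(c^1_t|c_t,Z_t,a_{[t]})\le\frac m2\log\frac{2\pi e}4+\Delta(D_t).
\end{equation}

Next take $V=f^\T c^1-w^\T c$, where $f$ is supported on the first $t$ blocks and $w$ is arbitrary. Sensor $i$ knows $f^\T\eta^i$ at time $t$. With $n=\frac12|f-w|^2+\frac12|w|^2$, we get
\[
\Var(V|z^1_{[t]})=w^\T(\Gamma^1_t-I)w+n,\qquad
\Var(V|z^2_{[t]})=(f-w)^\T(\Gamma^2_t-I)(f-w)+n .
\]
The average of these is $\frac12w^\T\Gamma^1_tw+\frac12(f-w)^\T\Gamma^2_t(f-w)$. Minimizing over $w$ and using \eqref{eq:harm} gives $\Var(f^\T c^1|c,Z_t)=\frac14f^\T\Gamma^*_tf$. Therefore
\begin{equation}\label{eq:Sstar}
\Cov(c^1_t|c^1_{[t-1]},c,Z_t)=\tfrac14S^*_t .
\end{equation}

Finally apply Lemma~\ref{lem:tel} with $Y=(z,\tilde z,g^1,g^2)$, $e_t=c^1_t$, and $\cG_t$ generated by $(c,Z_t)$. Together with \eqref{eq:hup} and \eqref{eq:Sstar}, it gives
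\[
H(a|c)\ge\sum_tH(a_t|a_{[t-1]},c,Z_t)\ge\sum_tI(c^1_t;a_{[t]}|c^1_{[t-1]},c,Z_t)\ge T\big(\varphi_*-\Delta(D)\big).
\]
Substituting in \eqref{eq:split} proves \eqref{eq:conv}.
\end{proof}

\subsection{The Lower Bound Is Achievable}

\begin{thm}[Achievable Region]\label{thm:ach}
Let
\[
\delta=17m+\frac{15}N+\frac{3m}2\log\Big(1+\frac{\varphi_0}{mN}\Big).
\]
If $(R_1,R_2)\in\cP(d)$, then $(R_1+\delta,R_2+\delta)\in\cR(d)$. The code is deterministic, and the length of $a^i_t$ depends only on $i$ and $t$.
\end{thm}
\begin{proof}
See Section~\ref{sec:proof-ach}.
\end{proof}

\begin{remark}
Theorems~\ref{thm:converse} and~\ref{thm:ach} give
\[
\cP(d)+(\delta,\delta)\ \subseteq\ \cR(d)\ \subseteq\ \cR^{\rm fb}(d)\ \subseteq\ \cP(d)-(m,m).
\]
Since $\varphi_0$ is at most the minimum sum rate plus $2m$, the gap is logarithmic in the rate. As $N\to\infty$ it tends to the constant $18m$. Feedback, shared randomness and variable-length coding together save at most $\delta+m$ bits per sensor.
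\end{remark}

\subsection{Application to the Directed Information Bound}

In this subsection $N=1$ and $k$ is arbitrary. A \emph{centralized policy} is a sequence of kernels $\Prb(u_t|y_{[t]},u_{[t-1]})$. For $S\subseteq[k]$ with complement $\bar S$, write $I_S=\frac1TI(y^S\to u\Vert y^{\bar S})$. Li et al.~\cite[Theorem 1]{LTK} prove that every code satisfies $\sum_{i\in S}R_i\ge I_S$.

\begin{thm}[Any Number of Sensors]\label{thm:di}
(a) Every centralized policy with $J\le d$ has $I_S\ge\varphi_{\bar S}-m$ for all $S$. One such policy has $I_S=\varphi_{\bar S}$ for all $S$.

(b) The rates $R_i=\varphi_{[i-1]}+\delta_k$, $i\in[k]$, lie in $\cR(d)$, where $\delta_k=C k^2m\log(2+\varphi_0/m)$ and $C$ is a universal constant.
\end{thm}
\begin{proof}
Given $u_{[t-1]}$, the observations $y^i_{[t]}$ and $z^i_{[t]}$ determine each other. So $TI_S=I(z\to u\Vert z^{\bar S})$, and Lemma~\ref{lem:cut} gives the inequality in (a). The policy $\hat\xi_t=\sigma c_t$ has cost $d^*+m\sigma^2$ and
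$TI_S=\sum_t[h(c_t|c_{[t-1]},z^{\bar S}_{[t]})-h(g_t)]=T\varphi_{\bar S}$.
For (b), see Section~\ref{sec:proof-di}.
\end{proof}

For two sensors, the directed information bounds thus describe $\cP(d)$ with the term $\varphi_*$ deleted, to within $m$ bits.

\begin{corollary}\label{cor:32}
Let $k=2$, and let $B$ be the infimum of $\max\{I_{\{1,2\}},I_{\{1\}}+I_{\{2\}}\}$ over centralized policies with $J\le d$. The minimum sum rate is at most $\frac32B+2\delta+4m$.
\end{corollary}
\begin{proof}
Since $\Gamma^*_t\preceq2\Gamma^i_t$ for both $i$, we have $\varphi_*\le\frac12(\varphi_1+\varphi_2+m)$. By Theorem~\ref{thm:di}(a), $\varphi_0$ and $\varphi_1+\varphi_2$ are at most $B+2m$. Apply Theorem~\ref{thm:ach}.
\end{proof}

\begin{corollary}\label{cor:k}
Let $0=\lambda_0\le\lambda_1\le\dots\le\lambda_k$. Let $B_\lambda$ be the weighted-sum bound of~\cite{LTK}, namely the infimum of $\sum_i(\lambda_i-\lambda_{i-1})I_{\{i,\dots,k\}}$ over centralized policies with $J\le d$. Then
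\[
B_\lambda\le\inf_{\cR(d)}\sum_i\lambda_iR_i\le kB_\lambda+k\lambda_k(m+\delta_k).
\]
\end{corollary}
\begin{proof}
The left inequality is from~\cite{LTK}. As $\varphi_{[i]}$ is nonincreasing in $i$,
\[
\sum_i\lambda_i\varphi_{[i-1]}=\sum_j(\lambda_j-\lambda_{j-1})\sum_{i\ge j}\varphi_{[i-1]}
\le k\sum_j(\lambda_j-\lambda_{j-1})\varphi_{[j-1]}\le k(B_\lambda+\lambda_km).
\]
Now use Theorem~\ref{thm:di}(b).
\end{proof}

Section~\ref{sec:examples} shows that neither factor can be reduced.

\section{Time-Invariant System}\label{sec:ti}

Let $k=2$, and let the system matrices, noise covariances and cost weights be constant. Assume that $(A,B)$ is stabilizable. Assume also that the Kalman filter for the pooled sensors starts in steady state, meaning that $\Cov(x_1)$ is a fixed point of its prediction Riccati recursion.

Define $\xi_t$ using the stabilizing solution $X$ of the control Riccati equation and the corresponding $K$ and $\Lambda$. Put
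\[
d^*=\Tr(X\Cov(w_t))+\Tr\big(K^\T\Lambda K\Cov(x^0_t|z_{[t]})\big),
\]
which does not depend on $t$. Rates and cost are now limits superior as $T\to\infty$. Write $S^*_{t,h}$ for the matrix $S^*_t$ computed with $c_{[t+h]}$ in place of $c$.

\begin{thm}[Infinite Horizon]\label{thm:ti}
The matrices $S^0_t,S^1_t,S^2_t$ converge as $t\to\infty$, and $S^*_{t,h}$ converges as $t,h\to\infty$. Let $\varphi_0,\varphi_1,\varphi_2,\varphi_*$ be $\frac12\log\det$ of these limits. Then Theorems~\ref{thm:converse} and~\ref{thm:ach} hold over the infinite horizon, except that the code of Theorem~\ref{thm:ach} uses a dither shared between each encoder and the controller.
\end{thm}
\begin{proof}
See Section~\ref{sec:proof-ti}.
\end{proof}

By \eqref{eq:Sstar}, the new limit is an error covariance of a Kalman smoother for two copies of the system.

\section{Examples}\label{sec:examples}

Let $s^0_t,s^1_t,s^2_t$ be independent standard Gaussian white sequences. Sensor 1 sees $(s^0_t,s^1_t,s^2_{t-1})$ and sensor 2 sees $(s^0_t,s^2_t,s^1_{t-1})$.

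Any linear function $\xi_t$ of these five variables is the target of a time-invariant plant. Take as state the five variables together with a vector $e_t$ obeying $e_{t+1}=u_t-\sqrt2\,\xi_t$, and use identity cost weights. Revealing $e_t$ to both sensors changes nothing, since both already know $\xi_{t-1}$. The full-observation condition of~\cite{LTK} then holds. We put $L=\log(1/\sigma)$ and let $\sigma\to0$.

\smallskip\noindent\textit{1) Directed information is loose:}
Let $\xi_t=(s^1_t+s^2_t,\ s^0_t)$. Then
\[
S^0_t=\diag(1+2\sigma^{-2},\,1+\sigma^{-2}),\qquad S^1_t=S^2_t=S^*_t=\diag(1+\sigma^{-2},\,1).
\]
The minimum sum rate is $3L+O(\log L)$, while $B=2L+O(1)$. So the factor in Corollary~\ref{cor:32} is attained. If $\xi_t$ could be reproduced one step late, either sensor could describe it alone at rate $2L+O(1)$.

\smallskip\noindent\textit{2) Future targets matter:}
Let $\xi_t=(s^1_t+s^2_t,\ s^0_t,\ s^1_{t-1})$. In steady state, $\varphi_0=3L+O(1)$, and $\varphi_1$ and $\varphi_2$ are $L+O(1)$. The first entry of $\xi_t$ now splits into two functionals of the target sequence. One is the third entry of $\xi_{t+1}$, which sensor 1 knows at time $t$. The remainder is known to sensor 2. By \eqref{eq:harm}, $\varphi_*=O(1)$, so the sum rate is still $3L+O(\log L)$. Forming $\Gamma^*_t$ from $c_{[t]}$ alone would give the false value $4L$.

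\smallskip\noindent\textit{3) The factor $k$:}
Let each of $k$ sensors see its own white sequence, and let $\xi_t$ be their sum. Then $\varphi_0$ and every $\varphi_{[k]\setminus\{i\}}$ equal $L+O(1)$. With unit weights $B_\lambda=L+O(1)$, while each sensor needs $L-O(1)$ bits.

\section{Proofs}\label{sec:proofs}

\subsection{A Zero-Delay Coding Lemma}

A \emph{stream} is a sequence
\[
b^j_t=\sum_{i\in U_j}L^{j,i}_tz^i_{[t]}+n^j_t\in\mathbb R^{m_j},
\]
where $U_j$ is a set of $k_j\ge1$ sensors, the $L^{j,i}_t$ are matrices, and the $n^j_t$ are independent standard Gaussian vectors. Consider $\nu$ streams, one of which is $c$. For disjoint sets $\cA,\cB$ of streams, put
\[
r_t(\cA|\cB)=\tfrac12\log\det\Cov(b^{\cA}_t\,|\,b^{\cB}_t,b_{[t-1]}).
\]
Let $\gamma_t$ be this quantity when $\cA$ contains all streams. All of these refer to one copy of the plant.

We call numbers $r_{j,t}$ \emph{admissible} if $\sum_{j\in\cA}r_{j,t}\ge r_t(\cA|\cA^c)$ for all $\cA$ and $t$. For any ordering of the streams, the numbers $r_t(j|\text{streams before }j)$ are admissible, because conditioning reduces entropy. Convex combinations of admissible numbers are admissible.

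\begin{lemma}\label{lem:code}
Let $r_{j,t}$ be admissible and let $\theta>0$. Put $p=\max\{5,N\sum_jm_j\}$ and $\rho_t=45(\gamma_t+p)$. Over a finite or infinite horizon, there is a dithered code without feedback in which every sensor in $U_j$ spends
\[
\ell_{j,t}=\Big\lceil Nr_{j,t}+Nm_j\log\Big(1+\sqrt{\tfrac{\pi k_j}{12\theta}}\Big)+\theta\rho_t\log e+\nu+3+\log k_j\Big\rceil
\]
bits on stream $j$ at time $t$, and $D_t\le2m\sigma^2$ per copy for every $t$. Over a finite horizon, the dither can be fixed so that $D\le2m\sigma^2$.
\end{lemma}

\begin{proof}
In this proof, vectors collect all $N$ copies.

\emph{Step 1: quantization.}
Let $\kappa_j=\sqrt{12/k_j}$. Sensor $i\in U_j$ adds an independent dither, uniform on the unit cube, to $L^{j,i}_ty^i_{[t]}/\kappa_j$ and rounds to an integer vector $q^{j,i}_t$. Each dither at time $t$ is independent of the plant noise and of all other dithers. So the rounding errors are i.i.d.\ uniform and independent of $z$, as usual for subtractive dither~\cite{ZF}.

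Put $q^j_t=\sum_iq^{j,i}_t$. The controller knows the dithers and the controls it has applied. It therefore knows an offset $o^j_t$ such that
\[
\tilde b^j_t\triangleq\kappa_jq^j_t-o^j_t=\sum_{i\in U_j}L^{j,i}_tz^i_{[t]}+\tilde n^j_t .
\]
The entries of $\tilde n$ are independent, have variance one, and are sums of $k_j$ centered uniform variables. Thus the law of $\tilde b$ is unaffected by earlier decoding errors, and $\tilde b$ has the same covariance as $b$. Since $\sinh(x)/x\le e^{x^2/6}$,
\begin{equation}\label{eq:subg}
\E\exp(v^\T\tilde b_{[t]})\le\exp\big(\tfrac12\Var(v^\T b_{[t]})\big)\quad\text{for all }v .
\end{equation}

\emph{Step 2: hashing and decoding.}
For each $(j,t)$ fix a row vector $H^j_t$ with entries in $\mathbb R/\mathbb Z$. Every sensor $i\in U_j$ sends $H^j_tq^{j,i}_{[t]}\bmod1$, rounded to a multiple of $2^{-\ell_{j,t}}$. The controller adds these $k_j$ numbers. This confines $H^j_tq^j_{[t]}$ to a half-open arc of length $k_j2^{-\ell_{j,t}}$.

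For an array $\zeta$ on times $[t]$, define
\[
\|\zeta\|^2=\zeta^\T\Cov(b_{[t]})^{-1}\zeta=\sum_{\tau\le t}|\iota_\tau(\zeta)|^2 .
\]
Here $\iota_\tau(\zeta)$ is $\zeta_\tau$ minus the linear predictor of $b_\tau$ evaluated at $\zeta_{[\tau-1]}$, whitened by $\Cov(b_\tau|b_{[\tau-1]})$.

At time $t$ the controller considers all integer arrays $q'$ consistent with every arc received so far. It picks one for which $(\kappa_jq'^j_\tau-o^j_\tau)_{j,\tau}$ has the smallest norm. It sets $\hat\xi_t$ equal to $\sigma$ times the time-$t$ block of stream $c$ in this array.

The decoded array is $\tilde b_{[t]}+\zeta$, where stream $j$ of $\zeta$ has entries in $\kappa_j\mathbb Z$. Because the true array is also consistent, $\zeta$ is \emph{silent}, by which we mean
\[
\operatorname{dist}\big(H^j_\tau\zeta^j_{[\tau]}/\kappa_j,\ \mathbb Z\big)<k_j2^{-\ell_{j,\tau}}\quad\text{for all }j\text{ and }\tau\le t .
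\]
A nonzero array \emph{starts at} $s$ if $s$ is the first time at which it has a nonzero entry.

\emph{Step 3: choice of the hash.}
We claim that $H$ can be chosen so that, for all $s\le t$, every silent array on $[t]$ that starts at $s$ satisfies
\begin{equation}\label{eq:dist}
\|\zeta\|^2\ge\rho_s+\dots+\rho_t .
\end{equation}
Draw all entries of $H$ independently and uniformly. Let $E_{s,t}$ be the event that \eqref{eq:dist} fails for the pair $(s,t)$. It depends only on the rows with times in $\{s,\dots,t\}$.

Given $\zeta$, let $\cA_\tau$ be the set of streams in which $\zeta_{[\tau]}$ is nonzero. For $j\in\cA_\tau$, the hash $H^j_\tau\zeta^j_{[\tau]}/\kappa_j$ is uniform on $\mathbb R/\mathbb Z$, and different rows are independent. With $\epsilon_{j,\tau}=2k_j2^{-\ell_{j,\tau}}$, it follows that
\begin{equation}\label{eq:union}
\Prb(E_{s,t})\le\sum_{\zeta\text{ starts at }s}\ \prod_{\tau=s}^t\Big[e^{\theta\rho_\tau-\theta|\iota_\tau(\zeta)|^2}\prod_{j\in\cA_\tau}\epsilon_{j,\tau}\Big].
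\end{equation}

Fix $\zeta_{[\tau-1]}$ and a nonempty set $\cA$, and sum over $\zeta_\tau$ supported on $\cA$. As a function of $\zeta^\cA_\tau$, the form $|\iota_\tau(\zeta)|^2$ is at least a shifted quadratic form with matrix $\Cov(b^\cA_\tau|b^{\cA^c}_\tau,b_{[\tau-1]})^{-1}$. Sum one coordinate at a time, starting with the last. Each successive conditional variance $v$ is at least one, and for any shift $\mu$,
\[
\sum_{n\in\mathbb Z}e^{-\theta(\kappa_jn-\mu)^2/v}\le1+\frac{\sqrt{\pi v/\theta}}{\kappa_j}\le\sqrt v\,\Big(1+\sqrt{\tfrac{\pi k_j}{12\theta}}\Big).
\]
The product of the factors $\sqrt v$ is $2^{Nr_\tau(\cA|\cA^c)}$. By admissibility and the choice of $\ell_{j,\tau}$, the sum of the bracket in \eqref{eq:union} over those $\zeta_\tau$ with $\cA_\tau=\cA$ is at most $2^{-\nu-2}$. There are fewer than $2^\nu$ sets $\cA$. Summing over $\zeta_t,\zeta_{t-1},\dots,\zeta_s$ in turn gives
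\[
\Prb(E_{s,t})\le4^{-(t-s+1)} .
\]

We finish with a counting form of the local lemma, as in~\cite{Ros}. Let $\pi_t$ be the probability that no $E_{s,t'}$ with $t'\le t$ occurs, so $\pi_0=1$. Suppose that $\pi_{t'}\ge\pi_{t'-1}/2$ for all $t'<t$. Since $E_{s,t}$ is independent of the rows before time $s$,
\[
\pi_{t-1}-\pi_t\le\sum_{s\le t}\pi_{s-1}\Prb(E_{s,t})\le\pi_{t-1}\sum_{n\ge1}2^{n-1}4^{-n}=\frac{\pi_{t-1}}2 .
\]
By induction $\pi_t>0$ for all $t$, which proves the claim for a finite horizon. Each $E_{s,t}$ is an open subset of a compact product of circles, so the claim for the infinite horizon follows by compactness.

\emph{Step 4: tracking error.}
Fix $t$ and put $Y_s=\sum_{\tau=s}^t|\iota_\tau(\tilde b)|^2$. Suppose that the decoding error $\zeta$ starts at $s$. Then $\iota_\tau(\zeta)=0$ for $\tau<s$, and $\|\tilde b+\zeta\|\le\|\tilde b\|$ implies $\|\zeta\|^2\le4Y_s$. By \eqref{eq:dist}, $4Y_s\ge\sum_{\tau=s}^t\rho_\tau$.

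For one copy, $\Cov(b_s,\dots,b_t|b_{[s-1]})$ is at least $I$ and has determinant $2^{2(\gamma_s+\dots+\gamma_t)}$. Its eigenvalues are therefore at most this number. Hence
\[
|\zeta|^2\le2^{2(\gamma_s+\dots+\gamma_t)}\|\zeta\|^2\le2^{2(\gamma_s+\dots+\gamma_t)}\,4Y_s .
\]
The vector $(\iota_\tau(\tilde b))_{\tau=s}^t$ has identity covariance and dimension at most $p(t-s+1)$. Averaging \eqref{eq:subg} over a Gaussian $v$ gives $\E e^{Y_s/4}\le2^{p(t-s+1)/2}$. For $x\ge\rho$ we have $x\le\frac{32}ee^{x/16}e^{-\rho/32}$. Taking $x=4Y_s$ and using $45/32>2\ln2$, we obtain
\[
\E|\zeta|^2\le\frac{32}e\sum_{s\le t}\prod_{\tau=s}^t2^{2\gamma_\tau+p/2}e^{-\rho_\tau/32}
\le\frac{32}e\sum_{n\ge1}2^{-3pn/2}<0.1 .
\]
The quantization noise of stream $c$ has mean square $mN$ at each time. So the total tracking error at time $t$ is at most $\sigma^2(\sqrt{mN}+\sqrt{0.1})^2\le2mN\sigma^2$.

The word lengths do not depend on the dither. Over a finite horizon we may therefore fix a dither value whose time-averaged error is no greater than the mean.
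\end{proof}

\subsection{Proof of Theorem~\ref{thm:ach}}\label{sec:proof-ach}

\emph{The streams.}
Let $F^1_t,F^2_t,F^*_t$ be the prediction-error matrices of $\Gamma^1_t,\Gamma^2_t,\Gamma^*_t$ for block $t$. Each $F_tc$ equals $c_t$ plus a linear function of $c_{[t-1]}$. Split $F^*_t$ into the matrices
\[
G^i_t=\tfrac12F^*_t\Gamma^*_t(\Gamma^i_t)^{-1},\qquad i=1,2,
\]
which may involve future blocks. By the definition of $\Gamma^*_t$,
\[
G^1_t+G^2_t=F^*_t,\qquad G^1_t\Gamma^1_t(G^1_t)^\T+G^2_t\Gamma^2_t(G^2_t)^\T=\tfrac12S^*_t .
\]
With independent noises, define
\[
\alpha^i_t=\E[F^i_tc\,|\,z^i_{[t]}]+\mathcal N(0,S^i_t),\qquad
\beta^i_t=\E[G^i_tc\,|\,z^i_{[t]}]+\mathcal N(0,S^*_t).
\]
Using $\Cov(V+V')\preceq2\Cov(V)+2\Cov(V')$ for the last bound, we have
\begin{align}
\Cov(\alpha^i_t-F^i_tc)&=2S^i_t,\label{eq:e1}\\
\Cov(\beta^i_t-G^i_tc)&\preceq\tfrac32S^*_t,\label{eq:e2}\\
\Cov(\beta^1_t+\beta^2_t-F^*_tc)&\preceq3S^*_t .\label{eq:e3}
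\end{align}
We use three streams. Stream $0$ is $b^0_t=c_t$ and belongs to both sensors. For $i=1,2$, stream $i$ belongs to sensor $i$ alone and is
\[
b^i_t=\big((S^i_t)^{-1/2}\alpha^i_t,\ (S^*_t)^{-1/2}\beta^i_t\big)\in\mathbb R^{2m}.
\]

\emph{Their rates.}
By \eqref{eq:e3},
\begin{equation}\label{eq:r0}
r_t(0|1,2)\le\tfrac12\log\det S^*_t+\tfrac m2\log3 .
\end{equation}
By \eqref{eq:e1}, $\alpha^2_t$ and $c_{[t-1]}$ predict $c_t$ with error covariance $2S^2_t$. By \eqref{eq:e1} and \eqref{eq:e3}, $c_{[t]}$ and $\beta^2_t$ predict the two halves of $b^1_t$ with error covariances at most $2I$ and $3I$. Therefore
\begin{equation}\label{eq:r1}
r_t(0,1|2)=r_t(0|2)+r_t(1|0,2)\le\tfrac12\log\det S^2_t+\tfrac m2\log12 .
\end{equation}
By \eqref{eq:e1} and \eqref{eq:e2}, the whole sequence $c$ predicts the two halves of each $b^i_t$ with error covariances at most $2I$ and $\frac32I$. Thus streams 1 and 2 carry almost nothing beyond $c$:
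\begin{equation}\label{eq:rall}
\sum_t\gamma_t=\tfrac12\log\det\Cov(c)+\tfrac12\log\det\Cov(b^1,b^2|c)\le T(\varphi_0+m\log3).
\end{equation}

We also need a lower bound. Since $b^2_t$ is a function of $z^2_{[t]}$ and fresh noise,
\[
I(z_{[t]};b_t|b_{[t-1]},z^2_{[t]})=\tfrac12\log\det\Cov(b^0_t,b^1_t|b^2_t,b_{[t-1]},z^2_{[t]})\le r_t(0,1|2).
\]
Apply Lemma~\ref{lem:cut} with $a_t=b_t$ and $\hat\xi_t=\sigma b^0_t$, taking the noise $g$ of that lemma independent of $b$. Here $D=m\sigma^2$, so
\begin{equation}\label{eq:rlow}
\frac1T\sum_tr_t(0,1|2)\ge\varphi_2-\frac m2 .
\end{equation}

Order the streams as $(2,1,0)$, and charge each sensor for its own stream and for stream $0$. At time $t$, sensor 1 is charged $r_t(0,1|2)$ and sensor 2 is charged $\gamma_t-r_t(0,1|2)+r_t(0|1,2)$. By \eqref{eq:r0}--\eqref{eq:rlow}, the average charges exceed
\[
(\varphi_2,\ \varphi_0+\varphi_*-\varphi_2)
\]
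by at most $2.9m$ each. The order $(1,2,0)$ gives $(\varphi_0+\varphi_*-\varphi_1,\ \varphi_1)$ in the same way. Every point of $\cP(d)$ dominates a convex combination of these two points. We take the same convex combination of the two admissible choices.

\emph{The overhead.}
Apply Lemma~\ref{lem:code} with $\nu=3$, $p=5mN$ and $1/\theta=300(1+\phi)$, where $\phi=\varphi_0/(mN)$. By \eqref{eq:rall}, the time average of $\theta\rho_t$ is at most $mN$. Per copy and per step, each sensor then spends, beyond its charge, at most
\[
2m\log\big(1+\sqrt{25\pi}\big)+m\log\big(1+\sqrt{50\pi}\big)+\tfrac{3m}2\log(1+\phi)+2m\log e+\tfrac{15}N
\le13.3m+\tfrac{3m}2\log(1+\phi)+\tfrac{15}N .
\]
The total excess is at most $\delta-0.8m$. By \eqref{eq:track}, $J\le d^*+2m\sigma^2=d$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:di}(b)}\label{sec:proof-di}

For $1\le j<k$, let $F^{[j]}_t$ be the prediction-error matrix of $\Gamma^{[j]}_t$, and put
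\[
\alpha^j_t=\E[F^{[j]}_tc\,|\,z^{[j]}_{[t]}]+\mathcal N(0,S^{[j]}_t).
\]
Let $\alpha^k_t=c_t$, and note that $S^{[k]}_t=I$. Stream $j$ is $(S^{[j]}_t)^{-1/2}\alpha^j_t$, with $U_j=[j]$.

As in \eqref{eq:e1}, $c_{[t-1]}$ and $\alpha^{j-1}_t$ predict $c_t$ with error covariance at most $2S^{[j-1]}_t$. For $j=1$, $c_{[t-1]}$ alone does so. Also $c_{[t]}$ predicts $\alpha^j_t$, with coefficient $I$ on $c_t$, with error covariance at most $2S^{[j]}_t\preceq2S^{[j-1]}_t$. Combining the two predictors gives error covariance at most $8S^{[j-1]}_t$. Hence
\[
\frac1T\sum_tr_t(j|1,\dots,j-1)\le\varphi_{[j-1]}-\varphi_{[j]}+\tfrac32m .
\]
Sensor $i$ takes part in streams $i,\dots,k$, so its charge is at most $\varphi_{[i-1]}+\frac32km$. Likewise, $\gamma_t$ averages at most $\varphi_0+\frac32km$.

Apply Lemma~\ref{lem:code} with $1/\theta=300k(1+\varphi_0/m)$. Then $\theta\rho_t$ averages at most $m$, and each of the $k$ streams has overhead $O(km\log(2+\varphi_0/m))$. \hfill$\square$

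\subsection{Proof of Theorem~\ref{thm:ti}}\label{sec:proof-ti}

\emph{Convergence.}
The pooled Kalman filter has a constant gain and i.i.d.\ innovations. So $z$ and $\xi$ are outputs of a finite-dimensional time-invariant system that starts at zero and is driven by i.i.d.\ Gaussian noise. Taking $\eta^i$ to be the response of the filter to $z^i$ alone, the same is true of $c$, $c^1$ and the entries of $Z_t$.

Conditioning on the first noise sample turns such a system into a time shift of itself. Hence $S^0_t,S^1_t,S^2_t$ are nondecreasing in $t$. By the Cayley--Hamilton theorem, $c_t$ is a fixed linear function of its recent past plus a finite moving average of the noise. So $S^i_t\preceq S^0_t$ is bounded, and all three sequences converge.

Now take an observable realization, with state $\chi_t$, of the system whose outputs are $c^1_t$, $c_t$, $z^1_t+\tilde z^1_t$ and $z^2_t-\tilde z^2_t$. Let
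\[
P_t=\Cov\big((\chi_{t+1},c^1_t)\,\big|\,c^1_{[t-1]},c_{[t]},Z_t\big).
\]
This matrix is nondecreasing by the shift argument and bounded by observability, so it has a limit $P_\infty$. For each $\varepsilon>0$ and all large $t$, we then have $(1-\varepsilon)P_\infty\preceq P_t\preceq P_\infty$.

The vector $(c_{t+1},\dots,c_{t+h})$ equals $O_h\chi_{t+1}$ plus independent noise of covariance $\Sigma_h$, where $O_h$ and $\Sigma_h$ do not depend on $t$. By \eqref{eq:Sstar}, with the minimum in the semidefinite order,
\[
\tfrac14S^*_{t,h}=\min_\Xi\Big\{[-\Xi O_h\;\;I]\,P_t\,[-\Xi O_h\;\;I]^\T+\Xi\Sigma_h\Xi^\T\Big\}.
\]
Define $S^*_{\infty,h}$ by replacing $P_t$ with $P_\infty$. For large $t$ and every $h$,
\[
(1-\varepsilon)S^*_{\infty,h}\preceq S^*_{t,h}\preceq S^*_{\infty,h}.
\]
Since $S^*_{\infty,h}$ is nonincreasing in $h$, the joint limit exists.

\emph{Converse.}
Completion of squares with the stationary gain shows that the average cost over $[T]$ is
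\[
d^*+D+\frac1T\E\big[x_1^\T(X-Q)x_1-x_{T+1}^\T(X-Q)x_{T+1}\big],\qquad X-Q\succeq0 .
\]
If the cost is at most $d$, then $\E|x_{T+1}|^2$ is bounded along a subsequence, because $Q\succ0$. Along this subsequence $D\le d-d^*+o(1)$. Apply \eqref{eq:conv} to the first $T$ steps and pass to the limit.

\emph{Achievability.}
Choose $h$ with $\frac12\log\det S^*_{\infty,h}\le\varphi_*+m/2$. Repeat Section~\ref{sec:proof-ach}, using $c_{[t+h]}$ in place of $c$ at time $t$. The bounds \eqref{eq:r0}, \eqref{eq:r1} and \eqref{eq:rlow} hold as before, with averages over the first $T$ steps.

In \eqref{eq:rall}, append $c_{T+1},\dots,c_{T+h}$ to $b_{[T]}$. This cannot decrease the determinant, since each appended entry has its own unit noise. We obtain
\[
\sum_{t\le T}\gamma_t\le(T+h)\varphi_0+Tm\log3 .
\]
The limiting rates therefore exceed the earlier bounds by at most $m/2$, which is within the slack $0.8m$. Lemma~\ref{lem:code} gives $D_t\le d-d^*$ for all $t$, and the cost identity above completes the proof. \hfill$\square$

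\section{Conclusion}

We determined the rate region of two-sensor LQG control to within a logarithmic gap, for arbitrary plants and sensors. Directed information gives the individual rates, and the sum rate needs exactly one further term, $\varphi_*$. Several questions remain. The constants are not optimized, we have not determined the best logarithmic term, and the decoder performs an exhaustive search. For three or more sensors we obtain only a factor-$k$ approximation. The case of two encoders together with a sensor at the controller is also open.

\appendix

The first lemma is a form of the telescoping argument used in~\cite{TEM,LTK}.

\begin{lemma}\label{lem:tel}
Let $Y$ be a random vector, let $e_1,\dots,e_T$ be functions of $Y$, and let $\cG_1\subseteq\dots\subseteq\cG_T$ be $\sigma$-fields generated by functions of $Y$. For any random variables $a_1,\dots,a_T$,
\[
\sum_tI(Y;a_t|a_{[t-1]},\cG_t)\ge\sum_tI(e_t;a_{[t]}|e_{[t-1]},\cG_t).
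\]
\end{lemma}
\begin{proof}
Put $\Psi_0=0$ and $\Psi_t=I(Y;a_{[t]}|e_{[t]},\cG_t)$. Conditioning on an additional function of $Y$ cannot increase a mutual information with $Y$. Hence
\[
\Psi_{t-1}+I(Y;a_t|a_{[t-1]},\cG_t)\ge I(Y;a_{[t]}|e_{[t-1]},\cG_t)=I(e_t;a_{[t]}|e_{[t-1]},\cG_t)+\Psi_t .
\]
We may assume that the left side of the claim is finite, and then every $\Psi_t$ is finite. Sum over $t$ and use $\Psi_T\ge0$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $a_t$ be generated by kernels $\Prb(a_t|z_{[t]},a_{[t-1]})$, and let $\hat\xi_t$ be a function of $a_{[t]}$ with average tracking error $D$. For every $U\subseteq[k]$,
\[
\tfrac1TI(z\to a\Vert z^U)\ge\varphi_U-\Delta(D).
\]
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:tel} with $Y=(z,g)$, $e_t=c_t$, and $\cG_t$ generated by $z^U_{[t]}$. By causality, its left side is $I(z\to a\Vert z^U)$. Since $\E|c_t-\hat\xi_t/\sigma|^2=m+D_t/\sigma^2$, the $t$th term on its right is at least
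\[
h(c_t|c_{[t-1]},z^U_{[t]})-h(c_t-\hat\xi_t/\sigma)\ge\tfrac12\log\det S^U_t-\Delta(D_t).
\]
Average over $t$ and use the concavity of $\Delta$.
\end{proof}

\end{document}
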